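\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\var}{var}

\title{A short proof of the conditional variational principle for Markov interval maps with countably many branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Rush's formula for the Hausdorff dimension of the recurrent points with prescribed Birkhoff averages, for an expanding interval map coded by a topologically mixing countable Markov shift. There may be countably many observables, and they may be unbounded. We cut a block from an arbitrary invariant measure, close it up to a loop, and concatenate independent loops. The strong law of large numbers then replaces the ergodic theorems, and no suspension space is needed. One further counting lemma gives Rush's two exact formulas, in which the derivative tends to infinity or to a constant along the branches.
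\end{abstract}

\section{Introduction}

Let $T$ be a map of a metric space and let $\phi$ be a real function on that space. Multifractal analysis asks for the Hausdorff dimension of the level sets
\[
\Big\{x:\lim_{n\to\infty}\frac1n\sum_{j=0}^{n-1}\phi(T^jx)=\gamma\Big\}.
\]
For a mixing expanding Markov map with finitely many branches and a continuous $\phi$, the answer is a conditional variational principle: the dimension is the largest ratio of entropy to Lyapunov exponent among the invariant measures under which $\phi$ has mean $\gamma$. The first cases were the theorems of Besicovitch \cite{Bes34} and Eggleston \cite{Egg49} on digit frequencies. For general continuous functions see \cite{FFW01} and \cite{FLW02}.

With infinitely many branches a level set can have positive dimension and yet carry no invariant measure, as happens for continued fractions \cite{FLM10}. Fan, Jordan, Liao and Rams \cite{FJLR15} showed that the principle survives for maps with full branches if the measures are only asked to have approximately the right means. Related results appear in \cite{IJ15}, \cite{IJT17} and \cite{JT21}. Rush \cite{Rus23} extended the theorem of \cite{FJLR15} to the recurrent set of a map coded by any topologically mixing countable Markov shift (CMS), and deduced two formulas in which the means are prescribed exactly. The purpose of this paper is to give a simpler proof of these results.

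The obstacle in a general CMS is that the words needed to join two symbols have no common bound on their length. Rush overcomes it by recoding a sequence of suspension spaces as Markov shifts of finite entropy, and applying to them the entropy density theorem of Iommi, Todd and Velozo \cite{ITV22} (see also Takahasi \cite{Tak20}). A measure on the level set is then built using the Birkhoff and Shannon--McMillan--Breiman theorems. The exact formulas also use the compactness theorem of \cite{IV21} and the escape of entropy theorem of \cite{ITV22}. More recently, Iommi, Jordan and Velozo \cite[Section 2.3]{IJV26} proved entropy density with control of unbounded functions of summable variations, using the ergodic decomposition, Birkhoff's theorem and the horseshoes of \cite{ITV22}. Velozo \cite{Vel24} extended the escape of entropy theorem to pressure.

None of these results is used here. Our starting point is that only the two \emph{ends} of a block have to be joined to anything. Under any invariant measure, ergodic or not, both ends of a block lie in a fixed finite set of symbols with probability close to one, however long the block is. Discarding the other blocks costs little entropy, as one sees with a finite partition, and it barely changes the means, by uniform integrability. The remaining blocks can be closed up to loops by adding a bounded number of symbols, and loops can be concatenated independently as in the full shift.

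Several ingredients are borrowed. Approximation by Bernoulli measures on blocks is classical. It is used in \cite[Section 3]{FJLR15} for the countable full shift, and with connecting words in \cite{JR11} for finite alphabets. Our upper bound is a variant of the covering argument in \cite{FJLR15} and \cite{Rus23}. Concatenating independent blocks with varying laws and applying the law of large numbers goes back at least to Johansson, Jordan, \"Oberg and Pollicott \cite{JJOP10}, and is related to the $w$-measures of \cite{GR09}. For the exact formulas we compactify the alphabet, as Gurevich did \cite{Gur69}, and count excursions from a finite set of symbols, which is the idea behind entropy at infinity in \cite{Rue03}, \cite{Buz10} and \cite{ITV22}. Our contribution is the direct proofs of Proposition \ref{prop:approx} and Lemma \ref{lem:exc}, and the reduction of all three theorems to them.

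\section{Setting and Results}

The setting is that of \cite{Rus23}. Let $I_1,I_2,\ldots$ be pairwise disjoint non-degenerate subintervals of $[0,1]$ whose union contains all their endpoints. Each branch $T_i:\overline{I_i}\to[0,1]$ is the restriction of a $C^1$ diffeomorphism defined near $\overline{I_i}$, and $|T_i'|\ge\zeta>1$. On $I_i$ we put $T=T_i$ and $T'=T_i'$. The interior of $T_i(I_i)$ is assumed either to contain or to miss the interior of $I_j$, and in the first case we write $i\to j$.

A word $w=w_1\ldots w_n$ is \emph{admissible} if $w_1\to\cdots\to w_n$. Let $\Sigma\subset\N^\N$ be the space of admissible sequences, $\sigma$ the shift, and $[w]$ the cylinder of sequences beginning with $w$. We assume that $\Sigma$ is \emph{topologically mixing}: given $a,b\in\N$, for all large $n$ there is a word $u$ of length $n$ with $aub$ admissible.

For $\omega\in\Sigma$ let $\Pi\omega$ be the point common to all the sets $T_{\omega_1}^{-1}\circ\cdots\circ T_{\omega_n}^{-1}[0,1]$, and let $\Lambda=\Pi\Sigma$. The set $E$ of points with more than one coding is countable, and so is $D=\bigcup_{j\ge0}T^{-j}E$. We keep two conventions of \cite{Rus23}. First, $\Pi\omega\in I_{\omega_1}$ whenever $\Pi\omega\notin E$. Second, $E$ contains no periodic points. The purpose of the second is to make $D$ and $\Pi^{-1}D$ null for all invariant measures, so that $\Pi$ identifies the invariant probability measures of $T$ and of $\sigma$. We denote both spaces by $\cM$. For $\mu\in\cM$, $h_\mu$ is the entropy and $\lambda_\mu=\int\log|T'|\diff\mu\ge\log\zeta$ is the Lyapunov exponent.

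The \emph{basic interval} $C(w)$ of an admissible word $w$ is the convex hull of $\Pi[w]\setminus D$. For a function $\phi$ on $\Lambda$ or on $\bigcup_i I_i$, let $\var_n\phi$ be the supremum of its oscillations on the basic intervals of words of length $n$. The function has \emph{variations uniformly tending to $0$} if $\var_1\phi<\infty$ and $\var_n\phi\to0$. We assume this of $\log|T'|$.

Given functions $\phi_1,\phi_2,\ldots:\Lambda\to\R$ and $\gamma\in\R^\N$, put
\[
\Lambda(\gamma)=\Big\{x\in\Lambda\setminus D:\ \frac1n\sum_{j=0}^{n-1}\phi_i(T^jx)\to\gamma_i\text{ for every }i\Big\},\qquad
\Lambda_\cR(\gamma)=\Lambda(\gamma)\cap\Pi\cR,
\]
where the \emph{recurrent set} $\cR$ consists of the sequences in which some symbol occurs infinitely often. Let $Z_0$ be the set of vectors $(\int\phi_i\diff\mu)_{i\in\N}$ with $\mu\in\cM$. Let $Z$ be the set of $\gamma$ such that, for all $k\in\N$ and $\varepsilon>0$, some $\mu\in\cM$ satisfies
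\begin{equation}\label{eq:close}
\Big|\int\phi_i\diff\mu-\gamma_i\Big|<\varepsilon\qquad(1\le i\le k).
\end{equation}
Here $\phi_1,\ldots,\phi_k$ are understood to be $\mu$-integrable. For $\gamma\in Z$ define
\[
\alpha_1(\gamma)=\lim_{\varepsilon\to0}\lim_{k\to\infty}\sup\Big\{\frac{h_\mu}{\lambda_\mu}:\mu\in\cM\text{ satisfies \eqref{eq:close}},\ \lambda_\mu<\infty\Big\},
\]
and define $\alpha_2(\gamma)$ in the same way using only ergodic measures. The main theorem is the following.

\begin{theo}[{\cite[Theorem 2.1]{Rus23}}]\label{thm:main}
Suppose that every $\phi_i$ has variations uniformly tending to $0$. Then $\Lambda_\cR(\gamma)$ is empty unless $\gamma\in Z$, and for every $\gamma\in Z$
\[
\dim\Lambda_\cR(\gamma)=\alpha_1(\gamma)=\alpha_2(\gamma).
\]
\end{theo}

The limits in $k$ and $\varepsilon$ can be removed in two situations. For the first, let
\[
P(-t\log|T'|)=\sup\{h_\mu-t\lambda_\mu:\mu\in\cM,\ \textstyle\int t\log|T'|\diff\mu<\infty\},
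\]
and let $s_\infty$ be the infimum of the $t\ge0$ for which this is finite. For $\gamma\in Z_0$ let $\alpha_3(\gamma)$ be the supremum of $h_\mu/\lambda_\mu$ over the $\mu\in\cM$ with $\lambda_\mu<\infty$ and $\int\phi_i\diff\mu=\gamma_i$ for all $i$. We take $\sup\emptyset=\dim\emptyset=0$.

\begin{theo}[{\cite[Theorem 2.2]{Rus23}}]\label{thm:infty}
Add to the hypotheses of Theorem \ref{thm:main} that each $\phi_i$ is bounded and that $\inf_{\overline{I_b}\setminus E}|T'|\to\infty$ as $b\to\infty$. Then $\dim\Lambda_\cR(\gamma)$ equals $\max\{s_\infty,\alpha_3(\gamma)\}$ for $\gamma\in Z_0$, and equals $s_\infty$ for $\gamma\in Z\setminus Z_0$.
\end{theo}

For the second, let $\cW_n(q)$ be the set of admissible words of length $n$ whose first and last symbols are at most $q$. Let $z_n(M,q)$ count the words of $\cW_{n+2}(q)$ in which at most $(n+2)/M$ symbols are at most $q$. The \emph{entropy at infinity} $\delta_\infty$ is given by
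\[
\delta_\infty(M,q)=\limsup_{n\to\infty}\frac1n\log z_n(M,q),\qquad
\delta_\infty(q)=\lim_{M\to\infty}\delta_\infty(M,q),\qquad
\delta_\infty=\lim_{q\to\infty}\delta_\infty(q).
\]
Say that $\phi$ \emph{vanishes at infinity} if $\sup_{\Pi[b]\setminus D}|\phi|\to0$ as $b\to\infty$. Let $\cM_{\le1}$ be the set of invariant measures $\mu$ of total mass $|\mu|\le1$. Given a constant $L$, put
\[
Q(\mu)=\frac{|\mu|h_{\mu/|\mu|}+(1-|\mu|)\delta_\infty}{|\mu|\lambda_{\mu/|\mu|}+(1-|\mu|)L},\qquad Q(0)=\frac{\delta_\infty}{L}.
\]
Let $\alpha_4(\gamma)$ be the supremum of $Q(\mu)$ over the $\mu\in\cM_{\le1}$ with $\int\phi_i\diff\mu=\gamma_i$ for all $i$.

\begin{theo}[{\cite[Theorem 2.4]{Rus23}}]\label{thm:bounded}
Add to the hypotheses of Theorem \ref{thm:main} that each $\phi_i$ vanishes at infinity, and that $\log|T'|-L$ does so for some $L\ge\log\zeta$. Then $Z$ is the set of vectors $(\int\phi_i\diff\mu)_{i\in\N}$ with $\mu\in\cM_{\le1}$, so in particular $0\in Z$. Moreover $\dim\Lambda(\gamma)=\alpha_4(\gamma)$ for $\gamma\in Z\setminus\{0\}$, and
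\[
\dim\Lambda(0)=\max\{\alpha_4(0),\ \dim\Pi(\Sigma\setminus\cR)\}.
\]
\end{theo}

\begin{remark}
In \cite{Rus23} the last theorem is stated for a class $C_0(\Lambda)$ of functions which vanish at infinity and satisfy one further condition. That condition is not needed here. Also, all our arguments take place on $\Sigma$, so they allow periodic points in $E$ if the statements are read in terms of $\sigma$-invariant measures, as in \cite[Remark 2.6]{Rus23}.
\end{remark}

Section \ref{sec:prelim} contains the distortion estimates and the textbook facts that we use. In Section \ref{sec:loops} we approximate invariant measures by measures built from loops. Section \ref{sec:main} completes the proof of Theorem \ref{thm:main}. The last two sections deduce Theorems \ref{thm:infty} and \ref{thm:bounded} from it.

\section{Preliminary definitions and lemmas}\label{sec:prelim}

\subsection{Basic intervals}

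For an admissible word $w$ of length $n$, the set $\Pi[w]$ lies in the non-degenerate interval $T_{w_1}^{-1}\circ\cdots\circ T_{w_{n-1}}^{-1}(\overline{I_{w_n}})$. For fixed $n$ these intervals have disjoint interiors and length at most $\zeta^{1-n}$. Hence $\Pi$ is continuous and at most two-to-one. By mixing every cylinder is uncountable, so the countable set $\Pi^{-1}D$ has dense complement.

It follows that the closure $J(w)$ of $C(w)$ is the closed convex hull of $\Pi[w]$, and that its length $|J(w)|$ is positive. Different words of equal length give intervals $J(w)$ with disjoint interiors. Since $T_{\omega_1}\Pi\omega=\Pi\sigma\omega$, the branch $T_{w_1}$ maps $J(w_1\ldots w_n)$ onto $J(w_2\ldots w_n)$ for $n\ge2$.

\subsection{Bounded distortion}

For $f:\Sigma\to\R$ let $\var_nf$ be the supremum of its oscillations on cylinders of length $n$. Call $f$ \emph{regular} if $\var_1f<\infty$ and $\var_nf\to0$. A regular function is continuous, and is bounded on each cylinder. Write $S_nf=\sum_{j=0}^{n-1}f\circ\sigma^j$, and for an admissible word $w$ of length $n$ put
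\[
Sf(w)=\sup_{[w]}S_nf.
\]

The restriction of $\phi_i\circ\Pi$ to $\Sigma\setminus\Pi^{-1}D$ extends uniquely to a regular function $f_i$. We also put $f_0(\omega)=\log|T'_{\omega_1}(\Pi\omega)|\ge\log\zeta$. By continuity, $\log|T'_{w_1}|$ oscillates by at most $\var_n\log|T'|$ on $J(w)$ when $w$ has length $n$, so $f_0$ is regular too. We have $\int\phi_i\diff\mu=\int f_i\diff\mu$ and $\lambda_\mu=\int f_0\diff\mu$. Let
\[
\Sigma(\gamma)=\{\omega\in\cR:\ S_nf_i(\omega)/n\to\gamma_i\text{ for all }i\ge1\}.
\]
Then $\Lambda_\cR(\gamma)=\Pi\Sigma(\gamma)\setminus D$, which has the same dimension as $\Pi\Sigma(\gamma)$.

In estimates for words of length $n$, the symbol $o(n)$ stands for a quantity bounded in modulus by a finite number $e_n$, where $e_n/n\to0$. The sequence $e_n$ may depend on the functions, exponents and symbol bound $q$ under discussion. It never depends on the word, point or probability vector.

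\begin{lemma}\label{lem:dist}
Let $f$ be regular, let $q\in\N$, and let $w$ be an admissible word of length $n$.
\begin{enumerate}
\item[(i)] $S_nf(\omega)=Sf(w)+o(n)$ for all $\omega\in[w]$.
\item[(ii)] If $w_n\le q$, then $\log|J(w)|=-Sf_0(w)+o(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The oscillation of $S_nf$ on $[w]$ is at most $\var_1f+\cdots+\var_nf$, which gives (i). For (ii), the mean value theorem gives points $x_j\in J(w_j\ldots w_n)$ with
\[
\log|J(w)|=\log|J(w_n)|-\sum_{j=1}^{n-1}\log|T'_{w_j}(x_j)|.
\]
For $\omega\in[w]$ the $j$th term of the sum is within $\var_{n-j+1}\log|T'|$ of $f_0(\sigma^{j-1}\omega)$. Both $\log|J(w_n)|$ and $f_0(\sigma^{n-1}\omega)$ are bounded in terms of $q$. Now apply (i).
\end{proof}

\subsection{Entropy and the law of large numbers}

Let $\beta_K$ be the partition of $\Sigma$ into $[1],\ldots,[K]$ and $\{\omega_1>K\}$, and let $\beta_K^n=\bigvee_{j=0}^{n-1}\sigma^{-j}\beta_K$. These partitions generate the Borel sets as $K,n\to\infty$, so
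\[
h_\mu=\sup_Kh_\mu(\beta_K),\qquad h_\mu(\beta_K)=\lim_{n\to\infty}\frac1nH_\mu(\beta_K^n)=\inf_n\frac1nH_\mu(\beta_K^n).
\]
Entropy is affine in the measure, does not increase under factor maps, and is multiplied by $n$ on passing to $\sigma^n$. For these facts see \cite[Chapters 4 and 8]{Wal82}. If $p$ is a finite probability vector, $H(p)=-\sum_wp_w\log p_w$, and $c_w\in\R$, then by concavity of the logarithm
\begin{equation}\label{eq:gibbs}
H(p)-\sum_wp_wc_w\le\log\sum_we^{-c_w},
\end{equation}
with equality when $p_w$ is proportional to $e^{-c_w}$.

We also use Kolmogorov's strong law \cite[Section X.7]{Fel68}: if $X_1,X_2,\ldots$ are independent and $\sum_m\operatorname{Var}(X_m)/m^2<\infty$, then $\frac1m\sum_{k\le m}(X_k-\mathbb EX_k)\to0$ almost surely.

\section{Approximation by loop measures}\label{sec:loops}

A \emph{loop} is a word $w$ which ends with the symbol $1$ and for which $1w$ is admissible. Any concatenation of loops is admissible. Let $p$ be a probability vector on finitely many loops of the same length $n$, and let $\pi$ be the law of $W_1W_2\ldots\in\Sigma$, where the $W_k$ are independent with law $p$. We call
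\[
\nu_p=\frac1n\sum_{j=0}^{n-1}\sigma^j_*\pi
\]
a \emph{loop measure} of \emph{period} $n$. It uses only finitely many symbols, so every regular function is integrable with respect to it.

\begin{lemma}\label{lem:loop}
The measure $\nu_p$ is invariant and ergodic, and for every regular $f$
\[
nh_{\nu_p}=H(p),\qquad n\int f\diff\nu_p=\sum_wp_wSf(w)+o(n).
\]
\end{lemma}

\begin{proof}
The system $(\sigma^n,\pi)$ is a Bernoulli shift of entropy $H(p)$. So $\nu_p$ is invariant, and if $\sigma^{-1}A=A$ then $\nu_p(A)=\pi(A)\in\{0,1\}$. Under $\sigma^n$, the measures $\pi$ and $\sigma^j_*\pi$ are factors of each other, through $\sigma^j$ and $\sigma^{n-j}$. They therefore have the same entropy, and the first formula follows by affinity. The second follows from $n\int f\diff\nu_p=\int S_nf\diff\pi$ and Lemma \ref{lem:dist}(i).
\end{proof}

\begin{lemma}\label{lem:close}
For every $q$ there is an $r$ with the following property. To each finitely supported probability vector $p$ on $\cW_n(q)$ there corresponds a loop measure $\nu$ of period $n+r$ such that, for every regular $f$,
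\begin{equation}\label{eq:closing}
(n+r)h_\nu=H(p),\qquad (n+r)\int f\diff\nu=\sum_wp_wSf(w)+o(n).
\end{equation}
In particular, if $p_w$ is proportional to $e^{-tSf_0(w)}$ on a finite non-empty set $\cF\subset\cW_n(q)$, then
\begin{equation}\label{eq:sum}
\log\sum_{w\in\cF}e^{-tSf_0(w)}=(n+r)(h_\nu-t\lambda_\nu)+o(n).
\end{equation}
\end{lemma}

\begin{proof}
By mixing we can choose, for all $b\le q$, words $u_b,v_b$ of one common length $k$ such that $1u_bb$ and $bv_b1$ are admissible. Put $r=2k+1$. The map $w\mapsto\hat w=u_{w_1}wv_{w_n}1$ sends $\cW_n(q)$ injectively to loops of length $n+r$. The added symbols come from a finite set, so $Sf(\hat w)=Sf(w)+o(n)$ by Lemma \ref{lem:dist}(i). Give $\hat w$ the weight $p_w$ and apply Lemma \ref{lem:loop} to get \eqref{eq:closing}. The equality case of \eqref{eq:gibbs} then gives \eqref{eq:sum}.
\end{proof}

The next proposition is the key step. It does not require $\mu$ to be ergodic or to have finite entropy.

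\begin{prop}\label{prop:approx}
Let $\mu\in\cM$, let $g_1,\ldots,g_k$ be regular and $\mu$-integrable, and let $h<h_\mu$ and $\varepsilon>0$. There are loop measures $\nu$ of arbitrarily large period with
\[
h_\nu>h,\qquad\Big|\int g_i\diff\nu-\int g_i\diff\mu\Big|<\varepsilon\quad(1\le i\le k).
\]
\end{prop}

\begin{proof}
Subtracting constants, we may assume that $\int g_i\diff\mu=0$. Put $g=|g_1|+\cdots+|g_k|$. Choose $K$ with $h_\mu(\beta_K)>h$ and $M>0$ with $\int(g-M)^+\diff\mu<\varepsilon/8$. Next choose $0<\delta<1/2$ with
\[
h_\mu(\beta_K)-\delta\log(K+1)>h,\qquad M\delta<\varepsilon/8,
\]
and then $q$ with $\mu(\omega_1>q)<\delta/2$.

Let $n\in\N$. By invariance, the cylinders of the words in $\cW_n(q)$ have total measure greater than $1-\delta$. So finitely many of them have a union $G$ with $\mu(G)>1-\delta$. Give these words the weights $p_w=\mu[w]/\mu(G)$, and let $\nu$ be the loop measure from Lemma \ref{lem:close}. Note that $q$, and hence $r$, is independent of $n$.

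On $G$ the partition $\beta_K^n$ is coarser than the partition into cylinders of length $n$, and on $G^c$ it has at most $(K+1)^n$ atoms. Conditioning on $\{G,G^c\}$ gives
\[
nh_\mu(\beta_K)\le H_\mu(\beta_K^n)\le\log2+H(p)+\delta n\log(K+1).
\]
Hence $h_\nu=H(p)/(n+r)>h$ for large $n$.

Since $|g_i|\le M+(g-M)^+$ and $\mu$ is invariant,
\[
\Big|\int_GS_ng_i\diff\mu\Big|=\Big|\int_{G^c}S_ng_i\diff\mu\Big|\le nM\delta+n\int(g-M)^+\diff\mu<\frac{n\varepsilon}4.
\]
Dividing by $\mu(G)>1/2$ and using Lemma \ref{lem:dist}(i), we get $|\sum_wp_wSg_i(w)|\le n\varepsilon/2+o(n)$. By \eqref{eq:closing}, $|\int g_i\diff\nu|<\varepsilon$ for large $n$.
\end{proof}

For $\gamma\in Z$ and $j\in\N$ write
\[
\cM_j=\Big\{\mu\in\cM:\lambda_\mu<\infty,\ \Big|\int f_i\diff\mu-\gamma_i\Big|<\frac1j\text{ for }1\le i\le j\Big\},\qquad
a_j=\sup_{\mu\in\cM_j}\frac{h_\mu}{\lambda_\mu}.
\]
The supremum defining $\alpha_1$ is monotone in $k$ and $\varepsilon$, so $a_j$ decreases to $\alpha_1(\gamma)$.

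\begin{cor}\label{cor:sup}
Let $\gamma\in Z$ and $j\in\N$. The set $\cM_j$ is non-empty, and for each $s<a_j$ it contains loop measures $\nu$ of arbitrarily large period with $h_\nu>s\lambda_\nu$. Consequently $\alpha_1(\gamma)=\alpha_2(\gamma)$.
\end{cor}

\begin{proof}
Apply Proposition \ref{prop:approx} to $f_1,\ldots,f_j$ and a measure given by the definition of $Z$. This produces a loop measure in $\cM_j$. If $s<a_j$, take $\mu\in\cM_j$ and $h$ with $s\lambda_\mu<h<h_\mu$, and apply the proposition to $f_0,\ldots,f_j$ with $\varepsilon$ small. Since loop measures are ergodic, restricting to ergodic measures does not change $a_j$.
\end{proof}

The corollary also shows that $Z$ is the closure of $Z_0$ in the product topology, which is the other description of $Z$ in \cite{Rus23}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $\Sigma_q(\gamma)$ be the set of $\omega\in\Sigma(\gamma)$ whose prefix of length $n$ lies in $\cW_n(q)$ for infinitely many $n$. By the definition of $\cR$ we have $\Sigma(\gamma)=\bigcup_q\Sigma_q(\gamma)$.

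\begin{prop}
If $\Lambda_\cR(\gamma)$ is non-empty, then $\gamma\in Z$.
\end{prop}

\begin{proof}
Take $\omega\in\Sigma_q(\gamma)$ for some $q$. Apply Lemma \ref{lem:close} to the point masses on the prefixes of $\omega$ that lie in $\cW_n(q)$. By Lemma \ref{lem:dist}(i), the resulting measures give $f_i$ integrals which tend to $\gamma_i$, for every $i\ge1$.
\end{proof}

By Corollary \ref{cor:sup}, it remains to show that $\dim\Pi\Sigma(\gamma)=\alpha_1(\gamma)$ for $\gamma\in Z$.

\subsection{Upper Bound}

\begin{prop}
If $\gamma\in Z$, then $\dim\Pi\Sigma(\gamma)\le\alpha_1(\gamma)$.
\end{prop}

\begin{proof}
Fix $q$, $j$ and a real number $s>a_j$. It suffices to show that $\dim\Pi\Sigma_q(\gamma)\le s$. Let
\[
\cV_n=\Big\{w\in\cW_n(q):\ \Big|\frac{Sf_i(w)}n-\gamma_i\Big|<\frac1{2j}\text{ for }1\le i\le j\Big\}.
\]
For all large $n$, \eqref{eq:closing} shows that every finitely supported probability vector on $\cV_n$ gives a loop measure $\nu\in\cM_j$. Such a measure has $h_\nu-s\lambda_\nu\le-c$, where $c=(s-a_j)\log\zeta>0$. Apply \eqref{eq:sum} with $t=s$ to the finite subsets of $\cV_n$. Together with Lemma \ref{lem:dist}(ii), this gives
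\[
\sum_{w\in\cV_n}|J(w)|^s\le e^{-cn+o(n)}.
\]
Each $\omega\in\Sigma_q(\gamma)$ has a prefix in $\cV_n$ for infinitely many $n$. So for every $N$ the intervals $J(w)$ with $w\in\bigcup_{n\ge N}\cV_n$ cover $\Pi\Sigma_q(\gamma)$. Letting $N\to\infty$ shows that this set has zero $s$-dimensional Hausdorff measure.
\end{proof}

\subsection{Lower Bound}

\begin{prop}
If $\gamma\in Z$ and $0<s<\alpha_1(\gamma)$, then $\dim\Pi\Sigma(\gamma)\ge s$.
\end{prop}

We first choose a sequence of loop measures, then show that a random concatenation of their loops lies in $\Sigma(\gamma)$, and finally apply the mass distribution principle.

\begin{proof}
By Corollary \ref{cor:sup} there are loop measures $\nu_m=\nu_{p_m}$ of periods $n_m$ such that
\begin{equation}\label{eq:seq}
n_m\to\infty,\qquad h_{\nu_m}>s\lambda_{\nu_m},\qquad\int f_i\diff\nu_m\to\gamma_i\quad(i\ge1).
\end{equation}
We may also assume that, for each $i\ge0$ and all large $m$,
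\begin{equation}\label{eq:slow}
n_m\le m^{1/4},\qquad-\log p_m(w)\le m^{1/4},\qquad n_m\sup_{[b]}|f_i|\le m^{1/4}
\end{equation}
for every loop $w$ in the support of $p_m$ and every symbol $b$ of $w$. Indeed, let $B_j\ge j$ bound the three left-hand sides for the $j$th measure and all $i\le j$. Let $j(m)$ be the largest $j$ with $B_j\le m^{1/4}$, or $1$ if there is none. Then $j(m)\to\infty$, so replacing $\nu_m$ by $\nu_{j(m)}$ gives \eqref{eq:slow} and preserves \eqref{eq:seq}.

Let $W_1,W_2,\ldots$ be independent loops, where $W_m$ has law $p_m$, and let $\eta$ be the law of $\omega=W_1W_2\ldots\in\cR$. Put
\[
N_m=\sum_{k\le m}n_k\ge m,\qquad\ell_m=\sum_{k\le m}n_k\lambda_{\nu_k}\ge N_m\log\zeta.
\]
By \eqref{eq:slow}, $N_{m+1}/N_m\to1$ and $\ell_{m+1}/\ell_m\to1$.

Also by \eqref{eq:slow}, the variables $Sf_i(W_m)$ and $-\log p_m(W_m)$ have variance $O(m^{1/2})$, so the strong law applies to them. By Lemma \ref{lem:loop} their means are $n_m\int f_i\diff\nu_m+o(n_m)$ and $n_mh_{\nu_m}$. Since $n_m\to\infty$, these error terms add up to $o(N_m)$, as do those from applying Lemma \ref{lem:dist}(i) to each $W_k$. Thus, almost surely,
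\begin{align}
S_{N_m}f_i(\omega)&=\sum_{k\le m}n_k\int f_i\diff\nu_k+o(N_m)\qquad(i\ge0),\label{eq:lln1}\\
-\log\eta[W_1\ldots W_m]&=\sum_{k\le m}n_kh_{\nu_k}+o(m)\ge s\ell_m+o(\ell_m).\label{eq:lln2}
\end{align}
For $i\ge1$, \eqref{eq:seq} and \eqref{eq:lln1} give $S_{N_m}f_i(\omega)/N_m\to\gamma_i$. Between the times $N_m$ and $N_{m+1}$ the Birkhoff sum changes by $O(m^{1/4})=o(N_m)$. Hence $\omega\in\Sigma(\gamma)$ almost surely. For $i=0$, as every loop ends with $1$, \eqref{eq:lln1} and Lemma \ref{lem:dist} give
\begin{equation}\label{eq:lln3}
\log|J(W_1\ldots W_m)|=-\ell_m+o(\ell_m).
\end{equation}

Fix $0<\varepsilon<s/3$. By \eqref{eq:lln2} and \eqref{eq:lln3} there are $m_0$ and a Borel set $G\subset\Sigma(\gamma)$ with $\eta(G)>0$ on which, for all $m\ge m_0$,
\[
\eta[W_1\ldots W_m]\le e^{-(s-\varepsilon)\ell_m},\qquad|J(W_1\ldots W_m)|\ge e^{-(1+\varepsilon)\ell_m}.
\]
Increase $m_0$ so that also $(s-2\varepsilon)\ell_m\ge(s-3\varepsilon)\ell_{m+1}$ for $m\ge m_0$. Let $U$ be a closed interval with $0<|U|\le e^{-\ell_{m_0}}$, and take $m\ge m_0$ with $e^{-\ell_{m+1}}<|U|\le e^{-\ell_m}$. The intervals $J(W_1\ldots W_m)$ arising from points of $G$ have disjoint interiors, so at most $e^{\varepsilon\ell_m}+2$ of them meet $U$. Therefore
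\[
\eta(G\cap\Pi^{-1}U)\le3e^{-(s-2\varepsilon)\ell_m}\le3|U|^{s-3\varepsilon}.
\]
Summing over a cover of $\Pi G$ shows that its $(s-3\varepsilon)$-dimensional Hausdorff measure is at least $\eta(G)/3$. Now let $\varepsilon\to0$.
\end{proof}

This proves Theorem \ref{thm:main}.

\section{Proof of Theorem \ref{thm:infty}}

For $\gamma\in Z$ we now know that $\alpha_1(\gamma)\le1$. By Corollary \ref{cor:sup} there are loop measures $\nu_j$ with
\begin{equation}\label{eq:opt}
\frac{h_{\nu_j}}{\lambda_{\nu_j}}\to\alpha_1(\gamma),\qquad\int f_i\diff\nu_j\to\gamma_i\quad(i\ge1).
\end{equation}
Regard them as measures on the compact space $\Omega=(\N\cup\{\infty\})^\N$. After passing to a subsequence, they converge weakly to an invariant probability measure $\bar\nu$ on $\Omega$. Forbidden transitions between finite symbols define clopen sets, so $\bar\nu(\N^\N\setminus\Sigma)=0$. If $\bar\nu$ is carried by a Borel set $X$ with $\Sigma\subset X\subset\Omega$, then $\int f\diff\nu_j\to\int f\diff\bar\nu$ for every bounded continuous $f$ on $X$. This follows from the portmanteau theorem, because the open sets of $X$ are traces of open sets of $\Omega$.

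Both exact formulas rest on the following bound for the entropy of $\bar\nu$. A \emph{$q$-excursion} is a non-empty word $v$, all of whose symbols exceed $q$, such that $avb$ is admissible for some $a,b\le q$. For $g:\N\to[0,\infty)$ and a word $w$, put $g(w)=\sum_kg(w_k)$.

\begin{lemma}\label{lem:exc}
Suppose that $g:\N\to[0,\infty)$ is zero on $\{1,\ldots,q\}$ and that $\sum_ve^{-g(v)}<\infty$, where $v$ runs over the $q$-excursions. If loop measures $\nu_j$ converge to $\bar\nu$ on $\Omega$, then
\[
\limsup_{j\to\infty}\Big(h_{\nu_j}-\int g(\omega_1)\diff\nu_j\Big)\le h_{\bar\nu}.
\]
\end{lemma}

\begin{proof}
Choose $K\ge q$ so large that the excursions containing a symbol greater than $K$ contribute at most $1$ to the series. Let $\nu$ be a loop measure of period $n$ which uses $R$ symbols. Fix $N\ge n$ and an atom of $\beta_K^N$, and consider the words $w$ of length $N$ with $\nu[w]>0$ whose cylinders lie in that atom.

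The atom determines the positions and values of the symbols that are at most $K$. Those that are at most $q$ divide $w$ into an initial segment, some excursions and a final segment. The two end segments are shorter than $n$, because every $n$ consecutive symbols include a $1$. So there are at most $R^{2n}$ choices for them. An excursion with no symbol greater than $K$ is determined by the atom. For each other excursion, the sum of $e^{-g(v)}$ over all choices is at most $1$. As $g\ge0$, it follows that $\sum_we^{-g(w)}\le R^{2n}$.

Apply \eqref{eq:gibbs} to the conditional measure on each atom and average over the atoms. This gives
\[
-\sum_{w\in\N^N}\nu[w]\log\nu[w]\le H_\nu(\beta_K^N)+N\int g(\omega_1)\diff\nu+2n\log R.
\]
Dividing by $N$ and letting $N\to\infty$, we obtain $h_\nu-\int g(\omega_1)\diff\nu\le h_\nu(\beta_K)$, where $K$ does not depend on $\nu$. Finally, $\beta_K$ extends to a clopen partition of $\Omega$. So $\nu\mapsto h_\nu(\beta_K)$ is an infimum of continuous functions, and $\limsup_jh_{\nu_j}(\beta_K)\le h_{\bar\nu}(\beta_K)\le h_{\bar\nu}$.
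\end{proof}

For the rest of this section assume the hypotheses of Theorem \ref{thm:infty}. Then $f_i$ is bounded for $i\ge1$, and $\inf_{[b]}f_0\to\infty$ as $b\to\infty$. Clearly $\alpha_3\le\alpha_1$ on $Z_0$, so the theorem follows from Theorem \ref{thm:main} and the next two lemmas. The first of them, and the bound on Lyapunov exponents in the second, follow \cite{FJLR15} and \cite{Rus23}.

\begin{lemma}
If $\gamma\in Z$, then $\alpha_1(\gamma)\ge s_\infty$.
\end{lemma}

\begin{proof}
Let $0<t<s_\infty$ and $\mu\in\cM_j$. As $f_1,\ldots,f_j$ are bounded, there is $0<\theta<1$ such that $(1-\theta)\mu+\theta\rho\in\cM_j$ for every $\rho\in\cM$ with $\lambda_\rho<\infty$. Since $P(-t\log|T'|)=\infty$, we can take such a $\rho$ with $\theta(h_\rho-t\lambda_\rho)>t\lambda_\mu$. By affinity the mixture has $h>t\lambda$. So $a_j\ge t$ for every $j$.
\end{proof}

\begin{lemma}
If $\gamma\in Z$ and $\alpha_1(\gamma)>s_\infty$, then $\gamma\in Z_0$ and $\alpha_1(\gamma)\le\alpha_3(\gamma)$.
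\end{lemma}

\begin{proof}
Write $\alpha=\alpha_1(\gamma)$, and fix $0\le t<\alpha$ with $c=P(-t\log|T'|)<\infty$. Take $\nu_j\to\bar\nu$ satisfying \eqref{eq:opt}. Since $h_{\nu_j}-t\lambda_{\nu_j}\le c$, the exponents $\lambda_{\nu_j}$ are bounded, say by $B$. Hence $h_{\nu_j}-\alpha\lambda_{\nu_j}\to0$. Also $\nu_j(\omega_1>q)\le B/\inf_{\{\omega_1>q\}}f_0$, which tends to $0$ as $q\to\infty$. So $\bar\nu(\omega_1=\infty)=0$, and by invariance $\bar\nu\in\cM$. It follows that $\int f_i\diff\bar\nu=\gamma_i$ for all $i\ge1$, so $\gamma\in Z_0$.

Because $\var_1f_0<\infty$, for all large $q$ we have
\[
g(b):=\alpha\inf_{[b]}f_0\ \ge\ t\sup_{[b]}f_0+c+1\qquad(b>q).
\]
Put $g(b)=0$ for $b\le q$. A $q$-excursion $v$ of length $n$ extends to a word $w=avb\in\cW_{n+2}(q)$, and then $g(v)\ge tSf_0(w)+(c+1)n-o(n)$. By \eqref{eq:sum},
\[
\sum_{w\in\cW_{n+2}(q)}e^{-tSf_0(w)}\le e^{cn+o(n)}.
\]
So the excursions of length $n$ contribute at most $e^{-n+o(n)}$ to $\sum_ve^{-g(v)}$, and Lemma \ref{lem:exc} applies. Since $g(\omega_1)\le\alpha f_0(\omega)$,
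\[
h_{\nu_j}-\alpha\lambda_{\nu_j}\le\Big(h_{\nu_j}-\int g(\omega_1)\diff\nu_j\Big)-\alpha\int_{\{\omega_1\le q\}}f_0\diff\nu_j.
\]
The last integral is at most $B$, and it converges to the corresponding integral for $\bar\nu$. Letting $j\to\infty$ gives $\alpha\int_{\{\omega_1\le q\}}f_0\diff\bar\nu\le h_{\bar\nu}$. Letting $q\to\infty$ then gives $\lambda_{\bar\nu}\le B$ and $\alpha\le h_{\bar\nu}/\lambda_{\bar\nu}\le\alpha_3(\gamma)$.
\end{proof}

\section{Proof of Theorem \ref{thm:bounded}}

Assume now the hypotheses of Theorem \ref{thm:bounded}. If $f$ is any of $f_0-L,f_1,f_2,\ldots$, then $f$ is bounded and $\sup_{[b]}|f|\to0$ as $b\to\infty$. For $\omega\notin\cR$ we have $\omega_n\to\infty$, so $S_nf_i(\omega)/n\to0$ for $i\ge1$. Thus $\Lambda(\gamma)=\Lambda_\cR(\gamma)$ for $\gamma\ne0$, while $\Lambda(0)$ is the union of $\Lambda_\cR(0)$ and $\Pi(\Sigma\setminus\cR)\setminus D$. By Theorem \ref{thm:main}, it is enough to prove the two lemmas below.

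We first record a finiteness property. By Lemma \ref{lem:dist}(ii) and the disjointness of the interiors of the $J(w)$, at most $e^{n\sup f_0+o(n)}$ admissible words of length $n$ end with a symbol that is at most $q$. In particular each symbol has finitely many predecessors, there are finitely many $q$-excursions of each length, and $\delta_\infty(M,q)\le\sup f_0$.

Once $n+2\ge2M$, the number of $q$-excursions of length $n$ is at most $z_n(M,q)$. So its exponential growth rate is at most $\delta_\infty(q)$. Every symbol greater than $q$ occurs in some $q$-excursion, so there are arbitrarily long ones, and $\delta_\infty(q)\ge0$.

\begin{lemma}
If $\gamma\in Z$, there is $\mu\in\cM_{\le1}$ with $\int f_i\diff\mu=\gamma_i$ for all $i\ge1$ and $\alpha_1(\gamma)\le Q(\mu)$.
\end{lemma}

\begin{proof}
Take $\nu_j\to\bar\nu$ satisfying \eqref{eq:opt}. If $K$ exceeds every predecessor of $b\in\N$, the clopen set $\{\omega_1>K,\ \omega_2=b\}$ is null for each $\nu_j$, and hence for $\bar\nu$. So $\{\omega_1=\infty\}\subset\{\omega_2=\infty\}$ up to a $\bar\nu$-null set. These two sets have equal measure, so they agree up to a null set. By invariance, $\bar\nu$ is carried by $X=\Sigma\cup\{*\}$, where $*=(\infty,\infty,\ldots)$.

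Let $\mu$ be the restriction of $\bar\nu$ to $\Sigma$. By affinity, $h_{\bar\nu}=|\mu|h_{\mu/|\mu|}$, which is read as $0$ if $\mu=0$. Setting $f(*)=0$ makes each of $f_0-L,f_1,f_2,\ldots$ bounded and continuous on $X$. Therefore
\[
\int f_i\diff\mu=\gamma_i\quad(i\ge1),\qquad\lambda_{\nu_j}\to\int f_0\diff\mu+(1-|\mu|)L.
\]
Lemma \ref{lem:exc} applies with $g(b)=\delta_\infty(q)+1/q$ for $b>q$, and gives
\[
\limsup_{j\to\infty}h_{\nu_j}\le h_{\bar\nu}+\big(\delta_\infty(q)+1/q\big)\,\bar\nu(\omega_1>q).
\]
As $q\to\infty$ the last term tends to $(1-|\mu|)\delta_\infty$. Hence $\alpha_1(\gamma)\le Q(\mu)$.
\end{proof}

\begin{lemma}
Let $\mu\in\cM_{\le1}$ and put $\gamma_i=\int f_i\diff\mu$ for $i\ge1$. Then $\gamma\in Z$ and $\alpha_1(\gamma)\ge Q(\mu)$.
\end{lemma}

\begin{proof}
Since $\delta_\infty(M,q)$ is non-increasing in $M$, we have $\delta_\infty(q,q)\ge\delta_\infty(q)$. Apply Lemma \ref{lem:close} to the uniform distribution on the words counted by $z_n(q,q)$, with $f$ the indicator function of $\{\omega_1\le q\}$. For a suitable large $n$ this gives a loop measure $\rho_q$ with
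\[
h_{\rho_q}>\delta_\infty(q)-1/q,\qquad\rho_q(\omega_1\le q)<2/q.
\]
As $q\to\infty$ we get $\lambda_{\rho_q}\to L$ and $\int f_i\diff\rho_q\to0$ for $i\ge1$. So the probability measures $\mu_q=\mu+(1-|\mu|)\rho_q$ satisfy $\int f_i\diff\mu_q\to\gamma_i$, and $\gamma\in Z$. For each $j$ they eventually lie in $\cM_j$, and by affinity $\liminf_qh_{\mu_q}/\lambda_{\mu_q}\ge Q(\mu)$. Thus $a_j\ge Q(\mu)$ for every $j$.
\end{proof}

\end{document}
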